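\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}

\title[Roth type conditions in every Rauzy class]{Roth type conditions and recurrence for interval exchange maps: the implications in every Rauzy class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
D.~H.~Kim compared five Roth type conditions for interval exchange maps and left one implication undecided: does the Roth growth condition (Z) for the Zorich cocycle imply condition (R), that almost every point has recurrence exponent one? We show that the answer depends on the Rauzy class. It is yes in genus one, and in genus two with a single cone point. It is no in every other class, even for uniquely ergodic maps whose Zorich matrices grow arbitrarily slowly. In particular, (Z) implies (R) for all exchanges of $d$ intervals if and only if $d\le4$. We determine all implications between the five conditions in every Rauzy class. We also give an exact formula for the lower recurrence exponent of almost every point, valid for every map with the Keane property.
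\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an exchange of $d$ intervals on $I=[0,1)$ with irreducible permutation $\pi$. All maps in this paper have the Keane property. Put
\[
\tau_r(x)=\min\{n\ge1:|T^nx-x|<r\},
\]
and let $\underline R(x)$ and $\overline R(x)$ be the lower and upper limits of $\log\tau_r(x)/\log(1/r)$ as $r\to0$.

Let $Z(k)$, $Z(k,k+1)$ be the matrices of the Zorich acceleration of Rauzy--Veech induction, and $A(k)$, $A(k,k+1)$ those of the Marmi--Moussa--Yoccoz acceleration (see Section~\ref{s:rv}). The norm of a nonnegative matrix is the sum of its entries. Let $\Delta(T^n)$ be the least distance between the discontinuities of $T^n$ and the endpoints of $I$; every point separating two exchanged intervals counts as a discontinuity of $T$. Kim \cite{Kim} considered the following conditions.
\begin{itemize}
\item[(A)] $\|A(k,k+1)\|\le C_\varepsilon\|A(k)\|^\varepsilon$ for every $\varepsilon>0$ and all $k$.
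\item[(D)] $\Delta(T^n)\ge c_\varepsilon n^{-1-\varepsilon}$, with $c_\varepsilon>0$, for every $\varepsilon>0$ and all $n$.
\item[(U)] $\log\tau_r(x)/\log(1/r)\to1$ uniformly in $x$.
\item[(Z)] $\|Z(k,k+1)\|\le C_\varepsilon\|Z(k)\|^\varepsilon$ for every $\varepsilon>0$ and all $k$.
\item[(R)] $\underline R(x)=\overline R(x)=1$ for Lebesgue almost every $x$.
\end{itemize}

\subsection*{Previous results}
For $d=2$ each condition says that the rotation number is of Roth type. For (U) and (R) this follows from the formula of Choe and Seo \cite{CS}: $\overline R=1$ and $\underline R=1/\eta$, where $\eta$ is the Diophantine type. For general $d$, Kim and Marmi \cite{KM1} proved (A)$\Rightarrow$(R). Kim \cite{Kim} proved
\begin{equation}\label{kim}
\mathrm{(A)}\Leftrightarrow\mathrm{(D)}\Rightarrow\mathrm{(U)},\qquad
\mathrm{(U)}\Rightarrow\mathrm{(Z)},\qquad \mathrm{(U)}\Rightarrow\mathrm{(R)}.
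\end{equation}
The first equivalence is also in \cite[Proposition C.1]{MMY2}. Kim showed that (U), (Z) and (R) are equivalent for $d=3$, and noted that they are then weaker than (A). By examples in one Rauzy class with $d=4$ he showed that (R)$\not\Rightarrow$(Z) and (Z)$\not\Rightarrow$(U). He left open whether (Z) implies (R).

Bounded type analogues were later obtained by Kim and Marmi \cite{KM2} and by Hubert, Marchese and Ulcigrai \cite{HMU}. For translation flows in Keane directions, Kim, Marchese and Marmi \cite{KMM} proved that $\overline R=1$ almost everywhere. For the lower exponent, Marchese, Trevi\~no and Weil \cite[Lemmas 7.2 and 7.3]{MTW} proved $\underline R\ge1/w$ and, in ergodic directions, $\underline R\le1/w^{cyl}$ almost everywhere. Here $w$ and $w^{cyl}$ are the Diophantine types with respect to saddle connections and to cylinders of area bounded below. The two bounds agree on Veech surfaces \cite{KMM}. To our knowledge, Kim's question has remained open for every $d\ge4$.

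\subsection*{New results}
The genus and cone angles of a translation surface suspending $T$ depend only on the Rauzy class of $\pi$. We say that the class has
\begin{itemize}
\item \emph{type I} if the genus is one;
\item \emph{type II} if the genus is two and there is a single cone point, of angle $6\pi$;
\item \emph{type III} otherwise.
\end{itemize}
Any number of marked points of angle $2\pi$ is allowed. Every class with $d\le4$ has type I or II. For every $d\ge5$ the order reversing permutation has type III.

\begin{mainthm}\label{t:main}
Let $\pi$ be an irreducible permutation on $d\ge3$ letters. The implications from one of the five conditions to another that hold for all maps with permutation $\pi$ are exactly those generated by the following.
\[
\begin{array}{ll}
\text{Type I:}&\mathrm{(A)}\Leftrightarrow\mathrm{(D)}\Rightarrow\mathrm{(U)}\Leftrightarrow\mathrm{(Z)}\Leftrightarrow\mathrm{(R)}.\\[2pt]
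\text{Type II:}&\mathrm{(A)}\Leftrightarrow\mathrm{(D)}\Rightarrow\mathrm{(U)}\Rightarrow\mathrm{(Z)}\Rightarrow\mathrm{(R)}.\\[2pt]
\text{Type III:}&\mathrm{(A)}\Leftrightarrow\mathrm{(D)}\Rightarrow\mathrm{(U)}\Rightarrow\mathrm{(Z)},\qquad \mathrm{(U)}\Rightarrow\mathrm{(R)}.
\end{array}
\]
In types II and III, \textup{(Z)} and \textup{(R)} together do not imply \textup{(U)}. Each implication that fails has uniquely ergodic counterexamples whose length vectors are dense in the simplex.
\end{mainthm}

In type III, the implication (Z)$\Rightarrow$(R) fails in a strong sense.

\begin{mainthm}\label{t:counter}
Let $\pi$ have type III, let $\phi$ be any function with $\phi(t)\to\infty$ as $t\to\infty$, and let $\theta\in[0,1)$. There is a dense set of uniquely ergodic maps with permutation $\pi$ such that
\[
\|Z(k,k+1)\|\le\phi(\|Z(k)\|)\ \text{ for all large }k,\qquad
\underline R(x)=\theta\ \text{ for almost every }x.
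\]
\end{mainthm}

Both theorems use a formula for $\underline R$. The $k$th Zorich step consists of $a_k=\|Z(k,k+1)\|-d$ Rauzy--Veech steps with the same winner. Let $J_k$ be the interval of that winner at the beginning of the step. Let $\ell_k$ be its length and $q_k$ its return time to the inducing interval. Put
\[
W_k=\bigcup_{0\le i<q_k}T^i\bigl(J_k\cap T^{-q_k}J_k\bigr).
\]

\begin{mainthm}\label{t:formula}
For every $T$, ergodic or not, and almost every $x$, we have $\overline R(x)=1$ and
\begin{equation}\label{formula}
\frac1{\underline R(x)}=1+\limsup_{k\to\infty}\ \mathbf 1_{W_k}(x)\,\frac{\log a_k}{\log(1/\ell_k)}\ \in[1,\infty].
\end{equation}
In particular, \textup{(R)} holds whenever
\begin{equation}\label{L}
\log a_k=o\bigl(\log(1/\ell_k)\bigr).
\end{equation}
\end{mainthm}

The assertion $\overline R=1$ is the discrete version of the result of \cite{KMM}; the new part is \eqref{formula}. By \eqref{L}, bounded Zorich matrices imply (R) in every class. So the hypothesis $\phi\to\infty$ in Theorem~\ref{t:counter} cannot be dropped. Also, (Z) would imply (R) in every class if $\|Z(k)\|$ were replaced in its definition by the reciprocal of the length of the inducing interval.

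The three types enter through a combinatorial fact: a Rauzy class has type III exactly when one of its permutations contains the pattern $2143$ (Proposition~\ref{p:types}). This pattern describes two rotations side by side. Inducing on one of them makes $\|Z(k)\|$ so large that (Z) does not detect a large partial quotient of the other. In the absence of the pattern, we show that (Z) implies \eqref{L}.

\section{Rauzy--Veech induction}\label{s:rv}

The standard facts recalled here can be found in \cite{Ra,Ve,Yo} and \cite[\S1.2]{MMY1}.

A permutation $\pi$ is a pair of rows, top and bottom, each listing the same $d$ letters. They give the order of the half-open intervals $I_\alpha$ and of their images. It is irreducible if no proper nonempty initial segments of the two rows contain the same letters. Two letters \emph{cross} if their orders in the two rows differ. The Keane property says that no left endpoint of an $I_\alpha$ is mapped to a nonzero left endpoint of an $I_\beta$ by a positive power of $T$. It implies that every forward orbit is dense.

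In one step of the induction, the longer of the two last letters is the \emph{winner} $w$ and the other is the \emph{loser} $v$. These two letters cross. The loser is removed from the end of its row and reinserted in that row immediately after $w$. The step is a top or a bottom \emph{arrow} according to the row in which $w$ is last. After $n$ arrows we obtain the first return map $T_n$ of $T$ to $I^n=[0,t_n)$. It exchanges intervals $I^n_\alpha$ with lengths $\lambda^n_\alpha$ and return times, or \emph{heights}, $h^n_\alpha$. Initially all heights are $1$, and the only changes made by an arrow are
\[
\lambda_w^{n+1}=\lambda_w^n-\lambda_v^n,\qquad h_v^{n+1}=h_v^n+h_w^n .
\]
The \emph{floors} $T^iI^n_\alpha$, $0\le i<h^n_\alpha$, form the \emph{tower} of $\alpha$. All the floors together partition $I$, so
\begin{equation}\label{area}
\sum_\alpha h^n_\alpha\lambda^n_\alpha=1 .
\end{equation}
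The entry $Q(m,n)_{\alpha\beta}$ counts the visits of $I^n_\alpha$ to $I^m_\beta$ before its return to $I^n$. The matrix $Q(m,n)$ has determinant $1$ and depends only on the arrows between times $m$ and $n$. We have $\lambda^m=\lambda^nQ(m,n)$ and $h^n=Q(m,n)h^m$. In particular $\|Q(0,n)\|=\sum_\alpha h^n_\alpha\ge n$. A finite path of arrows is \emph{positive} if all entries of its matrix are positive. We use the following facts.

\begin{itemize}
\item[(F1)] Each Rauzy diagram is strongly connected. It contains a \emph{standard} permutation, one in which the first letter of each row is last in the other row.
\item[(F2)] An infinite path is the path of a map with the Keane property if and only if every letter wins infinitely often. In that case $Q(m,n)$ is positive for fixed $m$ and large $n$. Hence $t_n\to0$ and $\min_\alpha h^n_\alpha\to\infty$. It also follows that any two vertices of a diagram are joined by a positive path.
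\item[(F3)] If a fixed positive path occurs infinitely often in the path of $T$, then $T$ is uniquely ergodic. If $T$ is uniquely ergodic, the set of length vectors sharing its first $n$ arrows shrinks to a point as $n\to\infty$. Almost every $T$ is uniquely ergodic \cite{Ma,Ve}.
\end{itemize}

Put $m_0=0$, and let $m_{k+1}$ be the largest time such that some letter does not win between $m_k$ and $m_{k+1}$. Then $A(k)=Q(0,m_k)$ and $A(k,k+1)=Q(m_k,m_{k+1})$.

A \emph{block} is a maximal run of arrows with the same winner. Block $k\ge0$ runs from time $n_k$ to time $n_{k+1}$ and has winner $w_k$. Then $Z(k)=Q(0,n_k)$, $Z(k,k+1)=Q(n_k,n_{k+1})$, and
\[
a_k=n_{k+1}-n_k,\qquad J_k=I^{n_k}_{w_k},\qquad \ell_k=\lambda^{n_k}_{w_k},\qquad q_k=h^{n_k}_{w_k}.
\]
The first loser in block $k+1$ is $w_k$. We have $q_k\ell_k\le1$ and
\begin{equation}\label{growth}
\|Z(k+1)\|=\|Z(k)\|+a_kq_k .
\end{equation}

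During block $k$ the letters crossing $w_k$ are those following it in the row where it is not last. They lose in cyclic order and keep their lengths. Let $\delta_k$ be the sum of these lengths. Throughout the block, $I^n_{w_k}\subset J_k$, and $T_n=T^{q_k}$ translates $I^n_{w_k}$ by $\pm\delta_k$. Therefore
\begin{equation}\label{W}
|T^{q_k}x-x|=\delta_k\quad(x\in W_k),\qquad |W_k|=q_k\max(\ell_k-\delta_k,0).
\end{equation}
Each full cycle of losers takes fewer than $d$ arrows and shortens the winner by $\delta_k$. At the end of the block the winner is shorter than $\delta_k$. Hence
\begin{equation}\label{ak}
\ell_k/\delta_k-1<a_k<d\,(\ell_k/\delta_k+1).
\end{equation}

\section{The recurrence formula}

Let $S$ be the set of endpoints of the intervals $I_\alpha$, including $0$ and $1$. Call $q\ge1$ a \emph{closest return time} of $x$ if $|T^qx-x|<|T^ix-x|$ for $0<i<q$. The next lemma shows that a very close return which stays away from $S$ comes from a block.

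\begin{lemma}\label{l:return}
Let $q$ be a closest return time of $x$, and put $\delta=|T^qx-x|$. Suppose that $\rho>10\delta$ and that $\dist(T^ix,S)\ge\rho$ for $0\le i<2q$. Then:
\begin{enumerate}
\item $|T^ix-x|\ge\rho$ for $0<i<q$;
\item there is a block $k$ with $q_k=q$, $\delta_k=\delta$, $\ell_k>\rho/2$ and $x\in W_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $x_i=T^ix$ and $e=x_q-x=\pm\delta\ne0$. The hypothesis gives
\begin{equation}\label{rigid}
T^i(x+s)=x_i+s\qquad(|s|<\rho,\ 0\le i\le2q).
\end{equation}

(1) If $0<p\le q$ and $|x_p-x|<\rho$, then \eqref{rigid} shows that the sequence $(x_{i+1}-x_i)_{0\le i<2q}$ has period $p$. This applies to $p=q$. Suppose it also applies to some $p<q$. By the Fine--Wilf theorem \cite{FW}, a sequence of length at least $p+q$ with periods $p$ and $q$ has period $g=\gcd(p,q)$. Then $x_g-x=(g/q)e$ with $g<q$. This is impossible because $q$ is a closest return time.

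(2) By (1), \eqref{rigid} and the injectivity of $T$, we have $|x_j-x_i|\ge\rho$ whenever $0\le i<j\le2q$ and $j-i<q$. Let $y=x_m$ be the smallest of $x_0,\dots,x_{q-1}$. For $0<i<q$, the point $x_{m+i}$ is one of these points or its translate by $e$. So $x_{m+i}\ge y-\delta$, and therefore $x_{m+i}\ge y+\rho$.

Put $J=(y-\rho/2,y+\rho/2)$. All points of $J$ visit the same intervals $I_\alpha$ at times $0,\dots,q-1$. The intervals $T^iJ$, $0<i<q$, lie to the right of $J$, and $T^qz=z+e$ on $J$.

We claim that
\begin{equation}\label{cut}
y+2\delta<t_n\le y+3\delta\quad\text{for some }n.
\end{equation}
The intervals $E_j=[t_{j+1},t_j)$ partition $(0,1)$, and $T_jE_j\cap E_j=\emptyset$. Indeed, $E_j=T_jI^j_v\subset I^j_w$ for a top arrow, and $E_j=I^j_v\subset T_jI^j_w$ for a bottom arrow. If \eqref{cut} fails, then $y+2\delta$ and $y+3\delta$ lie in the same $E_j$. One of them is sent to the other by $T^q$, and the intermediate iterates lie to the right of both. Its first return to $I^j$ then lies in $E_j$, a contradiction.

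Fix $n$ as in \eqref{cut}, and let $J'=\{z\in J:z<t_n,\ z+e<t_n\}$. This interval contains $(y-\rho/2,y+\delta]$. Its points first return to $I^n$ at time $q$, with the same itinerary. The rows of $Q(0,n)$ are distinct, so $J'\subset I^n_w$ for a single letter $w$. We have $h^n_w=q$, and $T_n$ translates $I^n_w$ by $e$.

If $e<0$, the right endpoint of $J'$ is $t_n$, so $w$ is last in the top row. If $e>0$, the right endpoint of $T_nJ'$ is $t_n$, so $w$ is last in the bottom row. In both cases the letters following $w$ in the other row have total length $\delta<\rho/2<\lambda^n_w$. So $w$ wins the next arrow. The block $k$ containing this arrow has $q_k=q$, $\delta_k=\delta$ and $J_k\supset J'$.

Finally $y-e$, $y$ and $y+e$ lie in $J'$, so $y-e$ and $y$ lie in $J_k\cap T^{-q}J_k$. If $m=0$, then $x=y$. If $m>0$, then $x=T^{q-m}(y-e)$ by \eqref{rigid}. Thus $x\in W_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:formula}]
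Apply Kac's inequality to each dyadic interval of length $2^{-j}$. This gives $\int\tau_{2^{-j}}\le2^j$. By the Markov inequality and the Borel--Cantelli lemma, almost every $x$ has $\tau_{2^{-j}}(x)\le j^22^j$ for large $j$. So $\overline R\le1$ almost everywhere.

Put $\rho(t)=1/(t\log^2t)$ for $t\ge2$. By the Borel--Cantelli lemma, for almost every $x$ the orbit avoids $S$ and $\dist(T^ix,S)\ge\rho(i/2)$ for all large $i$. Fix such an $x$ with $\overline R(x)\le1$. For all large $q$,
\[
\dist(T^ix,S)\ge\rho(q)\qquad(0\le i<2q).
\]
Let $p_1<p_2<\cdots$ be the closest return times of $x$, and let $e_j=|T^{p_j}x-x|$. Then $e_j\downarrow0$, and $\tau_r(x)=p_j$ for $e_j<r\le e_{j-1}$. Hence
\[
\overline R(x)=\limsup_j\frac{\log p_j}{\log(1/e_{j-1})},\qquad
\frac1{\underline R(x)}=\limsup_j\frac{\log(1/e_j)}{\log p_j}.
\]
Call a large index $j$ \emph{exceptional} if $e_j<\rho(p_j)/10$. For exceptional $j$, Lemma~\ref{l:return}(1) gives $e_{j-1}\ge\rho(p_j)$. For other large $j$ we have $e_{j-1}>e_j\ge\rho(p_j)/10$. Thus $\overline R(x)=1$.

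Let $\Theta$ be the right side of \eqref{formula}. If $x\in W_k$, then $\ell_k>\delta_k$, and \eqref{ak} gives
\begin{equation}\label{logs}
\log(1/\delta_k)=\log(1/\ell_k)+\log a_k+O(1).
\end{equation}
For such $k$, \eqref{W} gives $\tau_{2\delta_k}(x)\le q_k\le1/\ell_k$. Since also $\underline R(x)\le1$, we get $1/\underline R(x)\ge\Theta$.

Conversely, $\log(1/e_j)/\log p_j\le1+o(1)$ along the indices that are not exceptional. For exceptional $j$, Lemma~\ref{l:return}(2) gives a block $k=k(j)$ with $x\in W_k$, $q_k=p_j$, $\delta_k=e_j$ and $\rho(p_j)/2<\ell_k\le1/p_j$. So $k(j)\to\infty$ and $\log(1/\ell_k)\sim\log p_j$. Now \eqref{logs} gives $1/\underline R(x)\le\Theta$.
\end{proof}

\section{Patterns in Rauzy classes}

For a set $\cB$ of letters, let $\pi|\cB$ be obtained from $\pi$ by deleting the other letters. Its \emph{pattern} is its bottom row after the top row has been renamed $1,2,\dots$. For example, the patterns $213$ and $2143$ correspond to
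\[
\begin{pmatrix}\sA&\sB&\sC\\ \sB&\sA&\sC\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}\sA&\sB&\sC&\sD\\ \sB&\sA&\sD&\sC\end{pmatrix}.
\]
A permutation \emph{contains} a pattern if some restriction has that pattern, and \emph{avoids} it otherwise. A Rauzy class contains a pattern if one of its permutations does. An arrow whose loser is not in $\cB$ does not change the restriction to $\cB$.

\begin{lemma}\label{l:move}
Let $\pi$ be irreducible and let $\cB$ be nonempty.
\begin{enumerate}
\item There is a path from $\pi$, possibly empty, in which no letter of $\cB$ loses and after which some row ends with a letter of $\cB$.
\item If the last letters of $\pi|\cB$ are distinct, we can arrange that both rows end with letters of $\cB$.
\item If $\pi|\cB$ is irreducible, the class of $\pi$ contains every pattern contained in the class of $\pi|\cB$.
\end{enumerate}
\end{lemma}

\begin{proof}
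For (1), take a path in which a letter of $\cB$ wins, and stop as soon as some $\alpha\in\cB$ is last in a row. In case (2), let $\beta\neq\alpha$ be the rightmost letter of $\cB$ in the other row. Let $\alpha$ win until $\beta$ is last. The losers of these arrows are not in $\cB$.

When both last letters lie in $\cB$, either arrow acts on the restriction as the arrow of the same kind. Applying (2) before each arrow, we can therefore imitate any path from $\pi|\cB$. This proves (3).
\end{proof}

We use the usual suspension \cite{Ma,Yo}. Let $\pi_t(\alpha)$ and $\pi_b(\alpha)$ be the positions of $\alpha$ in the two rows. Starting from the origin, concatenate the vectors $(\lambda_\alpha,\pi_b(\alpha)-\pi_t(\alpha))$ once in the top order and once in the bottom order. The two broken lines bound a polygon with horizontal diagonal $I$. Glue equally labelled sides by translation. Then $T$ is the first return map to $I$ of the upward flow. The angle at a vertex of the surface is $2\pi j$, where $j$ is the number of interior vertices of the top line that represent it.

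For each $\alpha$, follow the flow from an interior point of $I_\alpha$ to its first return, and close up along $I$. After smoothing, this gives a simple closed curve $c_\alpha$. Its index, the winding number of its tangent, is zero, because the two corners turn in opposite directions. The intersection number $c_\alpha\cdot c_\beta$ is $\pm1$ if $\alpha$ and $\beta$ cross, and $0$ otherwise.

\begin{proposition}\label{p:types}
A Rauzy class avoids $213$ if and only if it has type I. It avoids $2143$ if and only if it has type I or II.
\end{proposition}

\begin{proof}
We may assume $d\ge3$.

\emph{Type I avoids $213$, and hence $2143$.} Suppose $\sA,\sB,\sC$ form the pattern $213$. Then $c_\sA$ and $c_\sB$ generate the homology of the torus. The curve $c_\sC$ has zero intersection with both, so it is null-homologous. But $\sC$ crosses some letter by irreducibility, a contradiction.

\emph{Type II avoids $2143$.} Suppose a holomorphic one-form has divisor $2D$. Let $(\xi_i,\xi_i')$ be a symplectic homology basis represented by smooth simple closed curves avoiding the zeros. The formula for the parity of the spin structure \cite[\S3]{KZ} states that
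\[
\sum_i(\ind\xi_i+1)(\ind\xi_i'+1)\equiv h^0(D)\pmod2 .
\]
In type II, $D$ is a single point on a surface of genus two, so $h^0(D)=1$. A pattern $2143$ would give, after choosing orientations, a symplectic basis $(c_\sA,c_\sB),(c_\sC,c_\sD)$ of curves of index zero. The sum would be $2$, a contradiction.

\emph{The converses.} Take a standard permutation $\pi=\left(\begin{smallmatrix}\sA&\cdots&\sZ\\ \sZ&\cdots&\sA\end{smallmatrix}\right)$ in the class. Let $\sigma$ be its restriction to the letters other than $\sA$ and $\sZ$. The gluings show that an interior top vertex has angle $2\pi$ in each of these cases:
\begin{itemize}
\item it separates two letters that are consecutive, in the same order, in both rows;
\item it follows $\sA$, and the two rows have the same second letter;
\item it precedes $\sZ$, and the two rows have the same penultimate letter.
\end{itemize}
If $\sigma$ has no crossing, these cases cover all interior top vertices, and the class has type I.

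Assume from now on that $\sigma$ has a crossing. Then $\pi$ contains $4321$. Two top arrows take $4321$ to $4213$, so the class contains $213$ by Lemma~\ref{l:move}(3). This completes the proof of the first assertion.

Suppose also that the class avoids $2143$. We show that it has type II. Two top arrows take $54321$ to $52143$. So $\sigma$ avoids $321$, by Lemma~\ref{l:move}(3). Next, two top arrows followed by three bottom arrows give
\[
\begin{pmatrix}1\,2\,3\,4\,5\,6\\6\,3\,5\,2\,4\,1\end{pmatrix}\longrightarrow
\begin{pmatrix}1\,2\,3\,4\,5\,6\\6\,4\,1\,3\,5\,2\end{pmatrix}\longrightarrow
\begin{pmatrix}1\,2\,4\,5\,6\,3\\6\,4\,1\,3\,5\,2\end{pmatrix}.
\]
In the last permutation the letters $1,4,5,3$ form the pattern $2143$. So $\sigma$ avoids $2413$. Exchanging the roles of the rows shows that $\sigma$ avoids $3142$.

Delete the longest common prefix $U$ and the longest common suffix $V$ from the rows of $\sigma$. A permutation on at least two letters that avoids $2413$ and $3142$ is separable \cite{BBL}. In particular, what remains has the form $\left(\begin{smallmatrix}X&Y\\X'&Y'\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}X&Y\\Y'&X'\end{smallmatrix}\right)$, where $X',Y'$ are rearrangements of nonempty words $X,Y$. In the first case both parts have a crossing, by the choice of $U$ and $V$. This gives $2143$, which is excluded. In the second case $X'=X$ and $Y'=Y$, because $\sigma$ avoids $321$. Thus
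\[
\pi=\begin{pmatrix}\sA&U&X&Y&V&\sZ\\ \sZ&U&Y&X&V&\sA\end{pmatrix}.
\]
All interior top vertices fall under the three cases above, except the one before $X$, the one between $X$ and $Y$, and the one after $Y$. The gluings identify these three. So there is a single cone point, of angle $6\pi$, and the genus is two.
\end{proof}

\section{The positive implications}

\begin{lemma}\label{l:high}
Suppose that the Rauzy class avoids $2143$, and let $K=d(4d+2)$. Let $k\ge1$ and $M\ge1$. Suppose that at time $n_k$ some two crossing letters have heights at most $M$. Then
\[
\|Z(k)\|\le dM^2\Bigl(1+\max_{j<k}a_j\Bigr)^{K+1}.
\]
\end{lemma}

\begin{proof}
Call a letter \emph{low} at time $n$ if its height is at most $M$, and \emph{high} otherwise. A high letter stays high. Call a block low or high according to its winner. We consider only blocks $j<k$.

\emph{Step 1: at every time $n\le n_k$, some two low letters cross.} We argue backwards from $n_k$. Suppose $\alpha$ and $\beta$ are low and cross at time $n+1$. If neither lost the preceding arrow, they are low and cross at time $n$. If one of them lost, its new height is the sum of the heights of the winner and the loser at time $n$. So the winner and the loser are low at time $n$, and they cross.

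\emph{Step 2: a string of consecutive high blocks during which no letter becomes high has at most $4d+1$ blocks.} All winners and losers in the string are high. Let $R_t$ be the set of letters to the right of all low letters in the top row. Define $R_b$ in the same way for the bottom row. Call an arrow \emph{good} if its winner lies in $R_t\cap R_b$, and \emph{bad} otherwise.

Consider a top arrow with winner $w$ and loser $v$. Then $w\in R_t$ and $v\in R_b$, and $R_t$ does not change. If $w\in R_b$, then $R_b$ does not change either. If $w\notin R_b$, then $v$ is reinserted to the left of a low letter, and $R_b$ becomes $R_b\setminus\{v\}$. Bottom arrows are symmetric. So good arrows preserve both sets, and bad arrows decrease $|R_t|+|R_b|$. The string therefore has at most $2d$ bad arrows.

Suppose that the two arrows adjacent to a boundary between blocks of the string are both good. At that time their winners are the two last letters. They cross, and both lie in $R_t\cap R_b$. Together with the pair from Step~1 they form the pattern $2143$, which is excluded. So every boundary is adjacent to a bad arrow, and there are at most $4d$ boundaries.

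\emph{Step 3: there are at most $K$ high blocks.} Call a block \emph{special} if some letter becomes high during it. There are at most $d$ special blocks. Block $0$ is low. A high block that follows a low block is special, because its first loser is the previous winner. So each maximal string of high blocks that are not special is immediately preceded by a special block. There are at most $d$ such strings. By Step~2 there are at most $d+d(4d+1)=K$ high blocks.

\emph{Step 4: the bound.} The pairs $(w_j,q_j)$ are distinct, because the height of $w_j$ increases immediately after block $j$. So there are at most $dM$ low blocks. Put $a=\max_{j<k}a_j$. By \eqref{growth}, a low block increases the norm by at most $aM$, and a high block multiplies it by at most $1+a$. Hence
\[
\|Z(k)\|\le(d+dM^2a)(1+a)^K\le dM^2(1+a)^{K+1}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p:ZR}
In types I and II, \textup{(Z)} implies \textup{(R)}.
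\end{proposition}

\begin{proof}
By Theorem~\ref{t:formula} it suffices to prove \eqref{L}. If $\ell_k\le\delta_k$, then $a_k<2d$ by \eqref{ak}. So consider $k\ge1$ with $\ell_k>\delta_k$.

At time $n_k$, both $w_k$ and the longest letter crossing it have length at least $\delta_k/d$. By \eqref{area} their heights are at most $M=d/\delta_k$. The class avoids $2143$ by Proposition~\ref{p:types}, so Lemma~\ref{l:high} applies. Condition (Z) gives
\[
1+\max_{j<k}a_j=O\bigl(\|Z(k)\|^{1/(2K+2)}\bigr).
\]
Hence $\|Z(k)\|=O(M^2\|Z(k)\|^{1/2})$, that is, $\|Z(k)\|=O(\delta_k^{-4})$. Using (Z) again and then \eqref{ak}, we obtain for every $\varepsilon>0$
\[
\log a_k\le\varepsilon\log(1/\delta_k)+O_\varepsilon(1)\le\varepsilon\log a_k+\varepsilon\log(1/\ell_k)+O_\varepsilon(1).
\]
Since $\ell_k\to0$, this proves \eqref{L}.
\end{proof}

\begin{proposition}\label{p:RU}
In type I, \textup{(R)} implies \textup{(U)}.
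\end{proposition}

\begin{proof}
The suspension is a torus $\mathbb R^2/\Lambda$ in which $I\times\{0\}$ is embedded. Its vertical flow is minimal because $T$ has no periodic points. The first return map to $I$ equals $T$ everywhere, since both maps are right-continuous and they agree off a finite set. The return time is bounded above and below by positive constants. So the forward iterates of $x$ are the points $x-s\in I$ with $(s,t)\in\Lambda$ and $t>0$, and the number of iterations is uniformly comparable to $t$.

Let $b(r)=\min\{t>0:(s,t)\in\Lambda\text{ for some }|s|<r\}$. There are constants $c,C>0$ such that $\tau_r(x)\ge c\,b(r)$ for all $x$, and $\tau_r(x)\le Cb(r)$ for $r<x<1-r$. So (R) gives $b(r)=r^{-1+o(1)}$. This proves the uniform lower bound in (U).

For small $r$, the box $P=(-r,r)\times(-b(r),b(r))$ contains no nonzero lattice point. By Minkowski's second theorem, $\mu\overline P$ contains two independent lattice vectors, where
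\[
\mu=\frac{\det\Lambda}{r\,b(r)}=r^{o(1)}.
\]
Every translate of $\mu\overline P$ therefore meets $\Lambda$. In particular, there are lattice points $(s,t)$ with $1\le t\le1+2\mu b(r)$ and with $s$ in each of $[0,2\mu r]$ and $[-2\mu r,0]$. For any $x\in I$, one of these choices has $x-s\in I$. Thus, for every $\varepsilon\in(0,1)$ and all small $r$, we have $\tau_{r^{1-\varepsilon}}(x)\le r^{-1-\varepsilon}$ for all $x$. This proves the uniform upper bound.
\end{proof}

\section{The counterexamples}

All the examples have paths of the form
\begin{equation}\label{path}
\Gamma_0\,\kappa\,\Gamma_1\,\kappa\,\Gamma_2\,\kappa\cdots .
\end{equation}
Here $\pi^*$ and $\pi'$ are suitable vertices in the class of $\pi$, and $\kappa$ is a fixed positive path from $\pi'$ to $\pi^*$. For $j\ge1$ the path $\Gamma_j$ goes from $\pi^*$ to $\pi'$, and $\Gamma_0$ is an arbitrary path from $\pi$ to $\pi'$. By (F2) and (F3), \eqref{path} is the path of a uniquely ergodic map with the Keane property. Since $\Gamma_0$ may begin with any finite path, (F1) and (F3) show that each construction gives a dense set of length vectors.

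Heights depend only on the arrows already taken. So we may choose the parameters of the path one after another in terms of the current heights.

If $w$ is last in a row at some vertex, let $\gamma_w$ be the loop at that vertex in which $w$ wins once against each letter crossing it. It has fewer than $d$ arrows.

\begin{lemma}\label{l:thin}
Suppose that $\sA$ and $\sB$ are the last letters at $\pi'$, and that from time $m$ the path reads $(\gamma_\sA\gamma_\sB)^u\kappa$. Then $\lambda^m_\alpha\le K_02^{-u}$ for all $\alpha\notin\{\sA,\sB\}$, where $K_0$ is the norm of the matrix of $\kappa$.
\end{lemma}

\begin{proof}
Let $\kappa$ begin at time $m'$. Positivity gives $\lambda^{m'}_\alpha\le K_0\lambda^{m'}_\sA$. Going backwards through $\gamma_\sA\gamma_\sB$ at least doubles the length of $\sA$, so $\lambda^{m'}_\sA\le2^{-u}$. Letters other than $\sA$ and $\sB$ have the same lengths at times $m$ and $m'$.
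\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}\label{s:ZnotR}
The construction uses two almost invariant tori, as do the classical slit torus examples of Veech and Masur--Smillie.

By Proposition~\ref{p:types} and Lemma~\ref{l:move}(2), there is a vertex $\pi^*$ with a restriction $\left(\begin{smallmatrix}\sA&\sB&\sC&\sD\\ \sB&\sA&\sD&\sC\end{smallmatrix}\right)$ and with last letters $\sD$ and $\sC$. By Lemma~\ref{l:move}(2) again, there is a path $\zeta$ from $\pi^*$ to a vertex $\pi'$ with last letters $\sB$ and $\sA$, in which neither $\sA$ nor $\sB$ loses. Put
\[
\Gamma_j=(\gamma_\sC\gamma_\sD)^{s_j}\ \zeta\ \gamma_\sA\ \gamma_\sB^{\,p_j}\ (\gamma_\sA\gamma_\sB)^{u_j},\qquad s_j,p_j,u_j\ge1 .
\]
The run $\gamma_\sB^{\,p_j}$ is exactly one block, say block $k_j$, and $p_j\le a_{k_j}\le dp_j$. All other blocks have length bounded independently of the parameters.

Neither $\sA$ nor $\sB$ loses in $(\gamma_\sC\gamma_\sD)^{s_j}\zeta$. Hence $q:=q_{k_j}$ is the sum of the heights of $\sA$ and $\sB$ at the beginning of $\Gamma_j$. In particular, $q$ does not depend on $s_j$, $p_j$ or $u_j$. Choose the parameters in the following order.
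\begin{enumerate}
\item Put $p_j=\lceil q^{1/\theta-1}\rceil$ if $\theta>0$, and $p_j=2^q$ if $\theta=0$.
\item Choose $s_j$ so large that $\phi(\|Z(k_j)\|)\ge d+dp_j$. This is possible because $\|Z(k_j)\|\ge s_j$.
\item Choose $u_j$ so large that $K_02^{-u_j}\|Z(k_j)\|\le2^{-j}$.
\end{enumerate}
By (2) and the bound on the other blocks, $\|Z(k,k+1)\|\le\phi(\|Z(k)\|)$ for all large $k$.

Now let $k=k_j$, and consider the towers at time $n_k$. Only the length of $\sB$ changes during block $k$. By Lemma~\ref{l:thin} and (3), the towers of the letters other than $\sA$ and $\sB$ have total measure at most $2^{-j}$. Each loop $\gamma_\sB$ shortens $\sB$ by $\delta_k$, so $\ell_k>p_j\delta_k$ and $q\delta_k<1/p_j$. The letter $\sA$ has height at most $q$ and length at most $\delta_k$, so its tower has measure less than $1/p_j$. By \eqref{W}, the part of the tower of $\sB$ outside $W_k$ also has measure less than $1/p_j$. Therefore
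\[
1\ge q_{k_j}\ell_{k_j}\ge|W_{k_j}|\ge1-2^{-j}-2/p_j\longrightarrow1 .
\]
So almost every $x$ lies in infinitely many $W_{k_j}$, and $\log(1/\ell_{k_j})\sim\log q_{k_j}$. By (1),
\[
\frac{\log a_{k_j}}{\log(1/\ell_{k_j})}\longrightarrow\frac1\theta-1\in(0,\infty].
\]
Along the other blocks this ratio tends to $0$. Theorem~\ref{t:formula} gives $\underline R=\theta$ almost everywhere. \qed

\subsection{Two examples in genus at least two}
The next proposition extends Kim's two four-interval examples to every class of type II or III.

\begin{proposition}\label{p:two}
In types II and III there are maps with path of the form \eqref{path} that satisfy \textup{(Z)} and \textup{(R)} but not \textup{(U)}. There are also such maps that satisfy \textup{(R)} but not \textup{(Z)}.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:types} and Lemma~\ref{l:move}(1), there is a vertex $\pi^*$ with a restriction $\left(\begin{smallmatrix}\sA&\sB&\sC\\ \sB&\sA&\sC\end{smallmatrix}\right)$ and with $\sC$ last in one row. Choose $\zeta$ and $\pi'$ as in \S\ref{s:ZnotR}, and put
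\[
\Gamma_j=\gamma_\sC^{\,p_j}\ \zeta\ (\gamma_\sA\gamma_\sB)^{u_j},\qquad p_j,u_j\ge1.
\]
Let $k_j$ be the block containing $\gamma_\sC^{\,p_j}$. Then $p_j\le a_{k_j}\le dp_j+O(1)$, and all other blocks have bounded length. Let $H_j$ be the sum of the heights at the beginning of $\Gamma_j$. Then $q_{k_j}\le\|Z(k_j)\|\le H_j$.

Neither $\sA$ nor $\sB$ loses in $\zeta$. So going backwards through an arrow of $\zeta$ at most doubles the total length of the other letters. Neither $\sA$ nor $\sB$ crosses $\sC$ at $\pi^*$. Hence Lemma~\ref{l:thin} gives $\delta_{k_j}\le K_12^{-u_j}$, with $K_1$ independent of the parameters.

For the first example, take $p_j=1$ and choose $u_j$ with $K_12^{-u_j}\le H_j^{-j}$. The $a_k$ are bounded, so (Z) holds, and (R) holds by Theorem~\ref{t:formula}. For $x\in J_{k_j}$ and $r=2H_j^{-j}$ we have $\tau_r(x)\le H_j$. So (U) fails.

For the second example, take $p_j=H_j$. Then $a_{k_j}\ge\|Z(k_j)\|$, so (Z) fails. By \eqref{ak}, $\ell_{k_j}<(a_{k_j}+1)K_12^{-u_j}$. Choose $u_j$ so large that this is at most $a_{k_j}^{-j}$. Then \eqref{L} holds, and so does (R).
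\end{proof}

\subsection{Uniform recurrence without condition (A)}

\begin{proposition}\label{p:UA}
In every class with $d\ge3$ there are maps with path of the form \eqref{path} that fail \textup{(A)} and satisfy $c/r\le\tau_r(x)\le C/r$ for all $x$ and all small $r$, with constants $c,C>0$. In particular, they satisfy \textup{(U)}.
\end{proposition}

\begin{proof}
Let $\pi^*=\pi'=\left(\begin{smallmatrix}\sA&\cdots&\sZ\\ \sZ&\cdots&\sA\end{smallmatrix}\right)$ be standard, and let $\sE$ be a third letter.

\emph{The path.} Deleting $\sE$ leaves an irreducible permutation. Take a positive loop at it, and lift the loop as in the simple extensions of \cite{AV}: make the same arrows, and whenever the loser was immediately preceded by $\sE$ in the row where it was last, make one more arrow of the same kind. The extra arrow has loser $\sE$. After it, $\sE$ again immediately precedes the same letter as before in each row. So the lift is a loop at $\pi^*$ in which $\sE$ never wins. Follow it by $\gamma_\sZ$, and call the resulting loop $\omega$. In the matrix of $\omega$, the column of $\sE$ is that of the identity matrix, and all other columns are positive.

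Put $\Gamma_j=\omega^{u_j}$ with $u_j=H_j^3$, where $H_j$ is the sum of the heights at the beginning of $\Gamma_j$. Suppose that $\Gamma_j$ begins at a time in $[m_k,m_{k+1})$. Since $\sE$ does not win in $\Gamma_j$, this path ends by time $m_{k+2}$. Condition (A) would give
\[
u_j\le\|A(k+2)\|=O(\|A(k)\|^2)=O(H_j^2).
\]
So (A) fails.

\emph{Lengths and heights.} Let $\nu_0<\nu_1<\cdots$ be the times at which the successive copies of $\kappa$ and $\omega$ begin, and put $L_i=t_{\nu_i}$. Let $K$ bound the norms of the matrices of $\kappa$ and $\omega$. Positivity of the columns gives
\begin{equation}\label{len}
L_{i+1}\le\lambda^{\nu_i}_\beta\le L_i\le KL_{i+1}\qquad(\beta\ne\sE).
\end{equation}
Put $G_i=\sum_{\beta\ne\sE}h_\beta^{\nu_i}$. Every height at time $\nu_{i+1}$ is at least $G_i$, so $G_{i+1}\ge2G_i$. The inequality $h_\sE^{\nu_i}\le KG_i$ holds after each copy of $\kappa$, by positivity. It is preserved by $\omega$, since then
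\[
h_\sE^{\nu_{i+1}}\le h_\sE^{\nu_i}+KG_i\le2KG_i\le KG_{i+1}.
\]
So for $i\ge1$ all heights at time $\nu_{i+1}$ lie between $G_i$ and $K(K+1)G_i$. By \eqref{area},
\begin{equation}\label{hts}
h_\alpha^{\nu_i}\asymp1/L_i\quad\text{uniformly in $\alpha$ and $i$.}
\end{equation}
From now on $m=\nu_i$ with $i$ large, and floors are those at time $m$.

\emph{No two floors of the tower of $\sE$ are adjacent.} Suppose that $T^aI^m_\sE$ and $T^bI^m_\sE$ share an endpoint $z$, where $0\le a<b<h=h^m_\sE$. By the Keane property, either the forward orbit of $z$ avoids the discontinuities of $T$, or its backward orbit avoids those of $T^{-1}$. So $T^{h-b}$ or $T^{-a}$ is a translation near $z$. It follows that $T_mI^m_\sE$ or $I^m_\sE$ is adjacent to a floor $T^lI^m_\sE$ with $0<l<h$. Such a floor is disjoint from $I^m$. This is impossible, because $\sE$ is neither first nor last in either row.

\emph{Upper bound.} If $3L_i\le r\le1/2$, then $(x-r,x+r)\cap I$ contains two adjacent floors. So it contains a floor of some tower $\beta\ne\sE$. The column of $\beta$ in $Q(\nu_i,\nu_{i+1})$ is positive, so a full passage through any tower at time $\nu_{i+1}$ visits this floor. Hence $\tau_r(x)\le2\max_\alpha h_\alpha^{\nu_{i+1}}$.

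\emph{Lower bound.} Put $m'=\nu_{i-1}$ and $N=\min_\alpha h_\alpha^{m'}$. We show that $|T^nx-x|\ge L_{i+1}$ for all $x$ and all $1\le n<N$.

By \eqref{len}, $I^m\subset I^{m'}_\sA\cap T_{m'}I^{m'}_\sZ$. So $T^l$ is a translation on $I^m$ for $|l|\le N$. Suppose first that $T^lx\in I^m$ for some $0\le l\le n$. Then $x$ lies in the interval $T^{-l}I^m$, of length $L_i$, on which $T^n$ is a translation. This interval is disjoint from its image, because $n<\min_\alpha h^m_\alpha$. So $|T^nx-x|\ge L_i$.

Otherwise, $T^n$ translates the floor containing $x$ onto another floor of the same tower. If that tower is not the tower of $\sE$, then \eqref{len} gives $|T^nx-x|\ge L_{i+1}$. If it is the tower of $\sE$, a floor of another tower lies between the two floors, and the same bound follows.

Thus $\tau_r(x)\ge N$ for $r\le L_{i+1}$. By \eqref{len} and \eqref{hts}, the two bounds give $\tau_r(x)\asymp1/r$ uniformly in $x$.
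\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}
The stated implications follow from \eqref{kim} and Propositions~\ref{p:ZR} and~\ref{p:RU}. Proposition~\ref{p:UA} shows that none of (U), (Z), (R) implies (A) or (D), in any type. In types II and III, Proposition~\ref{p:two} shows that (Z) and (R) together do not imply (U), and that (R) does not imply (Z). In type III, Theorem~\ref{t:counter} with $\phi(t)=\log t$ shows that (Z) does not imply (R). Unique ergodicity and density of the counterexamples were established after \eqref{path}. \qed

\end{document}
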